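\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Hilbert-Kunz functions of nodal cubics, via binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be the homogeneous coordinate ring of an irreducible nodal plane
cubic in characteristic $p$, let $J$ be a homogeneous ideal of finite
colength, and let $e_n$ be the colength of $J^{[q]}$, where $q=p^n$. Monsky
proved that $e_n=\mu q^2+\alpha q-R$, with $R$ determined by $q$ modulo $3$.
His proof rests on the classification of vector bundles on the cubic.

We give a short proof that uses no classification and no sheaves. The ring
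$B$ consists of binary forms with equal values at two points, so counting
syzygies amounts to finding the rank of a list of vectors, and Frobenius
does not change such a rank. We also recover Monsky's formula for the
sections of the Frobenius pull-backs of an arbitrary bundle, and his
description of $\alpha$ and $R$ by classification data.
\end{abstract}

\maketitle

\section*{Introduction}

Fix an algebraically closed field $F$ of characteristic $p>0$ and a cubic
form $h\in F[x,y,z]$ defining an irreducible curve $C$ with a node. Put
$B=F[x,y,z]/(h)$, and let $J\subset B$ be a homogeneous ideal of finite
colength. For $q=p^n$, write $J^{[q]}$ for the ideal generated by the $q$th
powers of the elements of $J$, and set $e_n=\dim_F B/J^{[q]}$.

\subsection*{Problem: Find all the $e_n$ at once}\mbox{}

\smallskip
For $J=(x,y,z)$ the answer is due to Pardue; see \cite{BC}. Brenner
\cite{Br1} and Trivedi \cite{Tr} studied $\lim e_n/q^2$ for general curves
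by means of syzygy bundles, and lower order terms were examined in
\cite{Br2} and \cite{Mo1}. Monsky \cite{Mo2} settled the problem for the
nodal cubic and every $J$. He showed that $e_n=\mu q^2+\alpha q-R(q)$, with
explicit $\mu$, $\alpha$ and $R$, where $R(q)$ is a function of $q$ modulo
$3$. His argument decomposes the syzygy bundle by the classification theorem
of Drozd and Greuel \cite{DG}. It then applies Burban's description
\cite{Bu} of Frobenius on each indecomposable, the cohomology formula of
Drozd, Greuel and Kashuba \cite{DGK}, and a combinatorial analysis of cyclic
sequences of integers.

The proof below needs none of these four steps. The syzygies of $J$ over
$F[u,v]$ have a basis, and each basis element has two values, one for each
branch at the node. The number of syzygies of $J^{[q]}$ in a given degree is
controlled by the rank of a list made from the $q$th powers of these values.
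The classification serves to put the list in normal form. But only its rank
is needed, and the rank is unchanged by taking $q$th powers. This is
Lemma~\ref{key}. The formula for $e_n$ (Theorem~\ref{main}) follows from
Section~\ref{s1} by summing arithmetic progressions, for all $p$ and all
$n\ge0$ together. Section~\ref{s2} plays no part in that proof. It extends
the count to arbitrary bundles and checks that our constants are Monsky's.

Several of the ingredients are borrowed. Passing from colengths to syzygies
is the method of \cite{Br1,Tr}. Counting sections by evaluation at the two
points over the node is how \cite[Theorem 2.2]{DGK} is proved, for bundles
in normal form. That Frobenius raises gluing matrices entrywise to the $p$th
power is the main step of \cite{Bu}. Truong \cite{Tru} uses the model of $B$
in Lemma~\ref{forms}, and the values of syzygies at the two points, in his
work on the ideals $(x^q,y^q,z^q,h^j)$ in characteristic $2$. Our
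contribution is to make the count for an arbitrary basis, so that no normal
form is required.

\section{A little algebra of binary forms}\label{s1}

Let $S=F[u,v]$, with its usual grading.

\begin{lemma}\label{forms}
After a linear change of coordinates, the substitution $x=u^2v$, $y=uv^2$,
$z=u^3+v^3$ embeds $B$ in $S$, and for every integer $k$
\[
B_k=\{f\in S_{3k}: f(1,0)=f(0,1)\}.
\]
\end{lemma}

\begin{proof}
Put the node at $(0:0:1)$, with tangents $x=0$ and $y=0$. Then $h$ is a
nonzero multiple of $xyz$ plus a cubic in $x,y$. Adding a linear form in
$x,y$ to $z$ removes the terms $x^2y$ and $xy^2$. By irreducibility $x^3$
and $y^3$ both occur, so after scaling $h=xyz-x^3-y^3$. The substitution
kills $h$ and its image has Krull dimension $2$, so its kernel is $(h)$.
Each of $x,y,z$ has equal values at $(1,0)$ and $(0,1)$, which gives one
inclusion. Both sides have dimension $0$, $1$ or $3k$ according as $k<0$,
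$k=0$ or $k>0$.
\end{proof}

Let $g$ be a matrix of forms in $B$ defining a graded map
$\bigoplus_{\nu=1}^{\ell}B(-d_\nu)\to\bigoplus_\kappa B(-d'_\kappa)$. For
the study of $e_n$ it will be a single row of generators of $J$. On a matrix
or a vector, the superscript $[q]$ means that every entry is raised to the
$q$th power. Let $H_q(k)$ be the dimension in degree $k$ of the kernel of
\[
g^{[q]}:\bigoplus B(-qd_\nu)\to\bigoplus B(-qd'_\kappa).
\]

We may also view $g$ as a map $\bigoplus S(-3d_\nu)\to\bigoplus
S(-3d'_\kappa)$. Its kernel $Z$ is a graded free $S$-module, by Hilbert's
syzygy theorem in two variables. Choose a homogeneous basis $w_j$ of $Z$,
and let $m_j=\deg w_j$. Thus $w_j$ is a vector of binary forms whose $\nu$th
entry has degree $m_j-3d_\nu$.

\begin{definition}\label{defE}
Put $a_j=w_j(1,0)$ and $b_j=w_j(0,1)$; these lie in $F^\ell$. For a rational
number $\tau$, let $E(\tau)$ be the span of the vectors
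\[
a_j,\ b_j\quad(m_j<\tau),\qquad\qquad a_j-b_j\quad(m_j=\tau).
\]
\end{definition}

\begin{lemma}\label{key}
For every $q$ and $k$,
\[
H_q(k)=\sum_j\dim S_{3k-qm_j}-\dim E(3k/q).
\]
\end{lemma}

\begin{proof}
The map $f\mapsto f^q$ is a ring isomorphism of $S$ onto $F[u^q,v^q]$, and
$S$ is free over this subring. So the $w_j^{[q]}$ are a basis for the kernel
of $g^{[q]}$ over $S$. An element of degree $3k$ in that kernel is uniquely
of the form $w=\sum f_jw_j^{[q]}$ with $f_j\in S_{3k-qm_j}$. By
Lemma~\ref{forms}, the entries of $w$ lie in $B$ exactly when
\[
w(1,0)-w(0,1)=\sum_j\Bigl(f_j(1,0)\,a_j^{[q]}-f_j(0,1)\,b_j^{[q]}\Bigr)
\]
is zero. Hence $H_q(k)$ is the nullity of the linear map
$(f_j)\mapsto w(1,0)-w(0,1)$.

The pair $(f_j(1,0),f_j(0,1))$ ranges over all of $F^2$ if $qm_j<3k$, over
the diagonal if $qm_j=3k$, and is zero if $qm_j>3k$. Since
$a_j^{[q]}-b_j^{[q]}=(a_j-b_j)^{[q]}$, the image of our map is spanned by
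the entrywise $q$th powers of the vectors listed for $E(3k/q)$. A field
automorphism preserves the rank of a matrix, so the image has dimension
$\dim E(3k/q)$.
\end{proof}

It remains to name the jumps of $\dim E(\tau)$.

\begin{definition}\label{data}
Let $n_1<n_2<\cdots$ be the distinct values of the $m_j$, with $n_i$ taken
$r_i$ times. Let $V_i$ be the span of the $a_j$ and $b_j$ with $m_j\le n_i$,
and let $V_0=0$. Then $V_{i-1}\subset E(n_i)\subset V_i$, and we put
\[
s_i=\dim(V_i/V_{i-1})-r_i,\qquad \beta_i=\dim\bigl(V_i/E(n_i)\bigr).
\]
\end{definition}

As $V_i/V_{i-1}$ is spanned by $2r_i$ vectors, $|s_i|\le r_i$. The choice of
basis does not matter: $V_i$ is spanned by the values $w(1,0)$ and $w(0,1)$
of all $w\in Z$ of degree $n_i$, and $E(n_i)$ consists of the differences
$w(1,0)-w(0,1)$.

For integers $r,s,\beta$ and $D$, let
\[
\phi_{r,s,\beta}(D)=
\begin{cases}
0&\text{if }D<0,\\
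\beta-s&\text{if }D=0,\\
rD-s&\text{if }D>0.
\end{cases}
\]
Note that $\dim B_k=\phi_{1,0,1}(3k)$.

\begin{theorem}\label{count}
For every $q$ and $k$, $H_q(k)=\sum_i\phi_{r_i,s_i,\beta_i}(3k-qn_i)$.
\end{theorem}

\begin{proof}
By Definition~\ref{data},
$\dim E(\tau)=\sum_{n_i\le\tau}(r_i+s_i)-\sum_{n_i=\tau}\beta_i$. Insert
this in Lemma~\ref{key}, and put $D=3k-qn_i$. The index $i$ contributes
nothing if $D<0$. Otherwise it contributes $r_i(D+1)-(r_i+s_i)$, together
with $\beta_i$ if $D=0$.
\end{proof}

\begin{example}\label{maximal}
Let $g$ be the row $(x,y,z)=(u^2v,\,uv^2,\,u^3+v^3)$. The module $Z$ has
rank $2$ and contains $w_1=(v,-u,0)$ and $w_2=(u^2,v^2,-uv)$, of degrees $4$
and $5$. They form a basis, because their $2\times2$ minors are
$\pm x,\pm y,\pm z$ and have no common factor. We have $a_1=-b_2=(0,-1,0)$
and $b_1=a_2=(1,0,0)$. So $E(4)$ is a line and $V_1=E(5)=V_2$ is a plane.
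The quadruples $(n_i,r_i,s_i,\beta_i)$ are $(4,1,1,1)$ and $(5,1,-1,0)$.
\end{example}

\section{Integers attached to bundles and cycles}\label{s2}

Let $\pi:X=\mathbb{P}^1\to C$ be the normalization given by
Lemma~\ref{forms}. The points over the node are $(1:0)$ and $(0:1)$, and
$\pi^*O_C(1)=O_X(3)$. For a vector bundle $W$ on $C$, let $W^{[q]}$ be its
pull-back by the $n$th power of Frobenius.

\begin{definition}\label{presents}
The matrix $g$ \emph{presents} $W$ if the sheaf map
$\bigoplus O_C(-d_\nu)\to\bigoplus O_C(-d'_\kappa)$ that it defines has
kernel $W$ and locally free cokernel.
\end{definition}

For instance, a row of generators of $J$ has cokernel $0$, and presents its
syzygy bundle.

\begin{lemma}\label{bundles}
Every vector bundle $W$ on $C$ is presented by some $g$. For any such $g$,
\[
h^0\bigl(W^{[q]}(k)\bigr)=H_q(k)\qquad\text{and}\qquad
\pi^*W\cong\bigoplus O_X(-n_i)^{r_i}.
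\]
\end{lemma}

\begin{proof}
Since $C$ is a plane curve, $H^0(O_C(k))=B_k$. Choose an exact sequence
$P_1\to P_0\to W^\vee\to0$ in which $P_0$ and $P_1$ are sums of twists of
$O_C$. It splits locally because $W^\vee$ is locally free, so the dual map
$P_0^\vee\to P_1^\vee$ presents $W$.

If $g$ presents $W$, then its kernel, source, target and cokernel form an
exact sequence of vector bundles, which stays exact under any pull-back.
Thus $W^{[q]}$ is the kernel of $g^{[q]}$, giving the first formula.
Likewise $\pi^*W$ is the kernel of $g$ on $X$. So $Z$ is the module of
sections of the twists of $\pi^*W$, and a homogeneous basis of $Z$ is the
same thing as a splitting $\pi^*W=\bigoplus O_X(-m_j)$.
\end{proof}

Trivialize $O_C(1)$ at the node by $z$, and $O_X(1)$ by $u$ at $(1:0)$ and
by $v$ at $(0:1)$. These choices are compatible, since $z=u^3+v^3$. The
fibre $V$ of $W$ at the node is then a subspace of $F^\ell$, and it is also
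the fibre of $\pi^*W$ at each of the two points. The vectors $a_j,b_j\in V$
are the standard generators of the $j$th summand of $\pi^*W$ at these
points. This description does not mention $g$. Hence the $s_i$ and $\beta_i$
depend only on $W$, and the integers $r_i,s_i,\beta_i$ attached to a given
degree are additive in direct sums.

We now compare with \cite{Mo2}. Let $c=(c_1,\dots,c_r)$ be a \emph{cycle}:
a sequence of integers indexed by $\mathbb{Z}/r$, with no period smaller
than $r$. For $m\ge1$ and $\lambda\in F^*$, the bundle $\cB(c,m,\lambda)$ is
defined by gluing, as follows (see \cite{Bu}). Its pull-back to $X$ is
$\bigoplus O_X(c_j)^m$. Its fibre at the node is $U_1\oplus\dots\oplus U_r$,
with each $U_j=F^m$. The fibre of $O_X(c_j)^m$ is identified with $U_j$ at
$(1:0)$ and with $U_{j+1}$ at $(0:1)$. All these identifications are the
identity, except for one, which is the Jordan block of size $m$ and
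eigenvalue $\lambda$. By \cite[Theorem 2.12]{DG} every vector bundle on $C$
is a direct sum of such bundles, and the constants of \cite{Mo2} are sums
over this decomposition.

\begin{definition}[{\cite[Definitions 2.4 and 2.5]{Mo2}}]
Suppose $r>1$. A \emph{bloc} $b$ is a maximal run of equal consecutive
entries of $c$. Set $\varepsilon(b)=1$ if both neighbouring entries are
smaller than the entry of $b$, $\varepsilon(b)=-1$ if both are larger, and
$\varepsilon(b)=0$ otherwise.
\end{definition}

\begin{theorem}\label{cycles}
Let $W=\cB(c,m,\lambda)$.
\begin{enumerate}
\item If $r>1$, then $s_i=m\sum\varepsilon(b)$, summed over the blocs with
entry $-n_i$, and $\beta_i$ is $m$ times the number of those blocs with
$\varepsilon(b)=1$.
\item If $r=1$, then $s_1=0$, and $\beta_1$ is $1$ if $\lambda=1$ and $0$
otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Picture a polygon with vertices $U_1,\dots,U_r$, the edge from $U_j$ to
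$U_{j+1}$ being labelled $c_j$. Then $V_i$ is the direct sum of the vertices
lying on an edge with label $\ge-n_i$. The blocs with entry $-n_i$ are
disjoint paths. One of length $l$ has $l+1$ vertices, and such a vertex lies
in $V_{i-1}$ just when it is an end adjoining a larger label. So the bloc
contributes $ml$ to $r_i$ and $m(l+\varepsilon(b))$ to $\dim V_i/V_{i-1}$.
This gives $s_i$.

Dividing further by $E(n_i)$ identifies consecutive vertices of each bloc by
isomorphisms. A bloc therefore leaves one copy of $F^m$ if neither of its
ends lies in $V_{i-1}$, that is, if $\varepsilon(b)=1$. Otherwise it leaves
nothing. This gives $\beta_i$.

(2) Here $V_1=F^m$, and $E(n_1)$ is the image of the identity minus the
Jordan block.
\end{proof}

These are the values assigned in \cite[Definition 2.8, Theorem 3.3 and the
proof of Theorem 3.4]{Mo2}. So our $s_i$ and $\beta_i$ are the integers
called $s_i$ and $B_i$ in Theorems 3.4, 3.6 and 3.7 of that paper.

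\section{Formulas for arbitrary $W$ and $J$}\label{s3}

All congruences below are modulo $3$.

\begin{theorem}\label{series}
Let $W$ be a vector bundle on $C$, with associated integers
$n_i,r_i,s_i,\beta_i$. For every $q$, the series
$(1-T)^2\sum_kh^0(W^{[q]}(k))T^k$ is the sum over $i$ of
\begin{align*}
&T^{(qn_i+2)/3}\bigl((2r_i-s_i)+(r_i+s_i)T\bigr)&&\text{if }qn_i\equiv1,\\
&T^{(qn_i+1)/3}\bigl((r_i-s_i)+(2r_i+s_i)T\bigr)&&\text{if }qn_i\equiv2,\\
&T^{qn_i/3}\bigl(-s_i+(3r_i+s_i)T+\beta_i(1-T)^2\bigr)&&\text{if }qn_i\equiv0.
\end{align*}
\end{theorem}

\begin{proof}
By Lemma~\ref{bundles} and Theorem~\ref{count} it is enough to treat one
term $\phi_{r,s,\beta}(3k-N)$, with $N=qn_i$. The nonnegative values of
$3k-N$ are $t,t+3,\dots$, where $t\in\{0,1,2\}$ and $N+t\equiv0$. Now
\[
(1-T)^2\sum_{j\ge0}\bigl(r(t+3j)-s\bigr)T^j=(rt-s)+\bigl(r(3-t)+s\bigr)T.
\]
Add $\beta(1-T)^2$ if $t=0$, and multiply by $T^{(N+t)/3}$.
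\end{proof}

This is \cite[Theorem 3.4]{Mo2}. (In the arXiv text of that theorem the
first two congruence conditions are interchanged by a misprint.)

Now let $g$ be a row of forms $g_1,\dots,g_\ell$ generating $J$, with
$\deg g_\nu=d_\nu$. Take $n_i,r_i,s_i,\beta_i$ from Definition~\ref{data}.

\begin{definition}\label{constants}
Put $\mu=\frac16\sum r_in_i^2-\frac32\sum d_\nu^2$,
$\alpha=\frac13\sum s_in_i$, and
\[
R(q)=\sum_{qn_i\equiv1}\frac{2r_i-2s_i}{3}
+\sum_{qn_i\equiv2}\frac{2r_i-s_i}{3}
+\sum_{qn_i\equiv0}(r_i-\beta_i).
\]
\end{definition}

\begin{theorem}[{Monsky \cite[Theorems 3.6 and 3.7]{Mo2}}]\label{main}
For every $p$ and every $n\ge0$,
\[
e_n=\mu q^2+\alpha q-R(q).
\]
The term $R(q)$ is determined by $q$ modulo $3$. For $p=3$ and $n>0$ it is
the constant $\sum(r_i-\beta_i)$.
\end{theorem}

\begin{proof}
The cokernel of $g^{[q]}:\bigoplus B(-qd_\nu)\to B$ is $B/J^{[q]}$. By
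Theorem~\ref{count}, its dimension in degree $k$ is
\begin{equation}\label{hilb}
\phi_{1,0,1}(3k)-\sum_\nu\phi_{1,0,1}(3k-3qd_\nu)
+\sum_i\phi_{r_i,s_i,\beta_i}(3k-qn_i).
\end{equation}
For each $q$ this vanishes for all large $k$. Comparing the coefficients of
$k$, $q$ and $1$ gives
\begin{equation}\label{ids}
\sum r_i=\ell-1,\qquad\sum r_in_i=3\sum d_\nu,\qquad\sum s_i=0.
\end{equation}

Given an integer $N$, choose $t\in\{0,1,2\}$ with $N+t\equiv0$. For large
$K$, summing an arithmetic progression shows that
$\sum_{k\le K}\phi_{r,s,\beta}(3k-N)$ equals
\[
\frac r6(3K-N+t)(3K-N+3-t)-\frac s3(3K-N+3-t),
\]
plus $\beta$ if $t=0$. This is a polynomial in $K$ with constant term
\[
\frac r6(N^2-3N)+\frac s3(N-3)+\rho,\qquad
\rho=\begin{cases}
(r+2s)/3&\text{if }N\equiv1,\\
(r+s)/3&\text{if }N\equiv2,\\
\beta&\text{if }N\equiv0.
\end{cases}
\]
The sum of \eqref{hilb} over $k\le K$ is $e_n$ for all large $K$, so $e_n$
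is the corresponding signed sum of constant terms. Writing $\rho_i$ for the
value of $\rho$ in the $i$th term, we get
\[
e_n=1-\sum_\nu\Bigl(\tfrac32q^2d_\nu^2-\tfrac32qd_\nu+1\Bigr)
+\sum_i\Bigl(\frac{r_i}6(q^2n_i^2-3qn_i)+\frac{s_i}3(qn_i-3)+\rho_i\Bigr).
\]
By \eqref{ids} this is $\mu q^2+\alpha q-\sum(r_i-\rho_i)$, and the last sum
is $R(q)$.
\end{proof}

The constants come from the syzygies of $J$ itself over $F[u,v]$, so no
Frobenius power has to be computed. The examples of \cite{Mo2} can be done
by hand, in all characteristics at once.

\begin{example}
Let $J=(x,y,z)$. Example~\ref{maximal} gives
$\mu=\frac{41}6-\frac92=\frac73$ and $\alpha=-\frac13$, while $R(q)$ is $1$,
$\frac53$, $1$ for $q\equiv1,2,0$. This is Pardue's formula.
\end{example}

\begin{example}
Let $h=xyz-x^3-y^3$, and let $J$ be generated by $x^3$, $y^3$, $z^3$,
$x^2y$, $x^2z$, $xz^2$, $y^2z$ and $yz^2$. Write $[i]=u^{9-i}v^i$. The eight
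generators are a basis of
\[
U=\Bigl\{\textstyle\sum\gamma_i[i]\ :\ \gamma_0=\gamma_9,\
\gamma_5=\gamma_2+\gamma_8\Bigr\}\subset S_9,
\]
and we use them to identify $F^8$ with $U$. There are no syzygies of degree
$\le9$. Those of degree $10$ correspond to the elements $f$ of
$L=\{f\in S_8: uf,vf\in U\}$, the two values of the syzygy being $vf$ and
$-uf$. The space $uL$ has basis
\[
[3],\quad[6],\quad[2]+[5],\quad[1]+[4],\quad[4]+[7],
\]
and raising each index by $1$ gives a basis of $vL$. So $V_1=uL+vL$ has
dimension $7$, and $E(10)=(u+v)L$ has dimension $5$. Thus
$(n_1,r_1,s_1,\beta_1)=(10,5,2,2)$.

By \eqref{ids} the two remaining basis syzygies have degrees adding up to
$22$. Both therefore have degree $11$, and $s_2=-2$. Then $V_2=V_1$, so
$\beta_2=0$. Theorem~\ref{main} gives
\[
e_n=\tfrac{47}3q^2-\tfrac23q-R(q),\qquad
R(q)=4,\ \tfrac{16}3,\ 5\quad\text{for }q\equiv1,\ 2,\ 0.
\]
Up to the sign of $z$, the cases $p=2$ and $p=3$ are Examples 3.8 and 3.9 of
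\cite{Mo2}, obtained there with Macaulay~2.
\end{example}

\end{document}
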